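# Dynamic 3D Convex Hull Size and Volume in Õ(√n) Time per Update

Claude

*Autonomous unpublished manuscript*

**Abstract.** We maintain the volume and the numbers of vertices, edges and facets of the convex hull of $n$ points in $\mathbb R^3$ under arbitrary insertions and deletions. The structure is deterministic and takes $\tilde O(\sqrt n)$ amortized time per update. The best previous bound was Chan's $O(n^{11/12+\varepsilon})$. For counting hull vertices, the exponent $1/2$ matches the known lower bound under the OMv conjecture. We also improve Chan's bounds for counting 3D maxima and for the planar Hausdorff distance, discrete 1-center and largest empty circle.

## 1. Previous and new results

Throughout, $\tilde O$ hides factors polylogarithmic in $n$, and $\varepsilon>0$ is an arbitrarily small constant.

Chan [C20] gave the first fully dynamic structures with sublinear update time for the problems below. To my knowledge his bounds have not been improved. The middle column omits factors $n^\varepsilon$.

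| Quantity maintained | Previous best [C20] | This paper |
|---|---|---|
| Size and volume of a 3D convex hull | $n^{11/12}$ | $\tilde O(n^{1/2})$ |
| Number of maximal points in 3D | $n^{2/3}$ | $\tilde O(n^{1/2})$ |
| 2D Hausdorff distance, discrete 1-center | $n^{5/6}$ | $O(n^{2/3+\varepsilon})$ |
| 2D largest empty circle | $n^{11/12}$ | $O(n^{5/6+\varepsilon})$ |

Smaller exponents than these previous ones were known for restricted updates. If deletion times are announced at insertion, they were $7/8$ for the first and last rows [C03] and $3/4$ for the third [C20]. With insertions only, Arseneva et al. [A+20] maintain an explicit hull in $\tilde O(n^{3/4})$ expected amortized time. Our fully dynamic bounds are below these too, although we do not store the hull explicitly.

Dallant and Iacono [DI] showed that amortized time $O(n^{1/2-\delta})$, for any $\delta>0$ and with polynomial preprocessing, for counting 3D hull vertices or 3D maxima would refute the Online Matrix–Vector (OMv) conjecture. Our first two bounds meet this exponent.

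**Theorem 1.** Let $F(p_1,p_2,p_3)$ be a fixed polynomial in the coordinates of three points, invariant under cyclic shifts of the points. Let $P\subset\mathbb R^3$ be a dynamic set of $n$ points, no four coplanar. Consider the sum of $F$ over the facets of $\operatorname{conv}P$, each listed counterclockwise from outside. This sum can be maintained deterministically with $\tilde O(n)$ preprocessing time and space, and $\tilde O(\sqrt n)$ amortized time per insertion or deletion.

Taking $F=1$ counts facets, and Euler's formula then counts edges and vertices. Taking $F=\det(p_1,p_2,p_3)/6$ gives the volume, for which general position is not needed.

**Theorem 2.** The other three bounds in the last column hold as deterministic amortized bounds under arbitrary insertions and deletions.

**Approach and credit.** As in [C03, C20], we work in phases and keep a small set of exceptional planes. There are two new ingredients.

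1. An online load-balancing rule chooses the exceptional planes (Lemma 1). A phase of $k$ updates then needs $\tilde O(k)$ of them, where [C20] needs $k^2$.
2. We compute $m$ online plane sections of a convex surface with $N$ edges, as searchable ordered lists, in total time $\tilde O(N+m^2)$ (Lemma 4). This replaces semialgebraic range searching.

Lemma 2 is Chan's argument [C10, C20], reproved in the form we need. We also use the logarithmic method [BS80], persistent sweeps [ST86], reduced crossing sequences (as in [HS94]), and the "smaller half" trick (used with range reporting in [AS05]). The polylogarithmic bounds of [C20] serve as tools and are not improved here.

## 2. Preliminaries

We use the real RAM. Every inserted point receives its own symbolic perturbation [EM90], so all points ever inserted are jointly generic. This preserves the combinatorial hull of a set in general position. Volumes and optimal distances are continuous, so their exact values are recovered as limits.

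For a set $A$ of nonvertical planes, $K(A)$ is the set of points on or below every plane of $A$. It has complexity $O(|A|)$ and can be built in $\tilde O(|A|)$ time. We use three known results.

**(F1) Shallow cuttings** [M92a, CT16]. Given at most $n$ planes and $1\le k\le n$, one can compute in $O(n\log n)$ time $O(n/k)$ lists of $O(k)$ planes each, with the following property. If at most $k$ planes lie strictly below a point $x$, then one list contains all planes below or through $x$.

**(F2) Dynamic envelopes** [C10, C20]. A set $A$ of planes can be maintained deterministically, in $\tilde O(1)$ amortized time per update, so that the lowest plane on a vertical line is found in $\tilde O(1)$ time. This also gives 3D extreme-point queries and planar nearest- and farthest-neighbor queries.

By parametric search [M93], the structure answers linear programming queries over $K(A)$, with $O(1)$ extra constraints, in $\tilde O(1)$ time. In particular it answers *line queries*: given a point, segment, ray or line $c$, return $W\subseteq A$ with $|W|\le2$ and $c\cap K(W)=c\cap K(A)$.

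**(F3) Envelopes of arcs** [SA95]. Suppose $m$ $x$-monotone arcs pairwise meet at most twice. Their lower or upper envelope has $\tilde O(m)$ pieces and can be computed with $\tilde O(m)$ primitive operations.

## 3. Two lemmas for deletions

Suppose a set $H$ undergoes $k$ updates, and there are $N$ fixed *objects*. For an object $c$ and a set $L\subseteq H$, a routine $\operatorname{wit}(c,L)$ returns at most two elements of $L$, called witnesses.

**Lemma 1 (balanced witnesses).** For any integer $\theta\ge1$ we can maintain a partition $H=L\sqcup B$ and sets $W(c)$ such that:

- $L$ starts as $H$ and only shrinks, and inserted elements go to $B$;
- $W(c)\subseteq H$, and $W(c)=\operatorname{wit}(c,L')$ for a current or earlier value $L'\supseteq L$ of $L$.

This takes at most $N+k\theta$ calls to the routine and at most $2N/\theta+2k$ moves from $L$ to $B$. The user may make additional such moves at any time.

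*Proof.* Compute the sets $W(c)$ one at a time, always using the current $L$. The *load* of an element is the number of calls that have returned it. As soon as its load reaches $\theta$, move it to $B$, leaving unchanged the sets $W(c)$ that contain it. Recompute $W(c)$ only when one of its members is deleted from $H$.

Loads never exceed $\theta$, so a deletion causes at most $\theta$ calls. The total load is at most $2(N+k\theta)$, and each move accounts for $\theta$ of it. ∎

**Lemma 2 (after Chan).**

(a) A set $H$ of $n$ planes can be partitioned into $O(\log n)$ static *groups* with the following property. As planes are deleted, we can mark planes, $O(t\log^3n)$ of them during the first $t$ deletions, so that every unmarked, undeleted plane $g$ in a group $G$ satisfies
$$g\cap K(H_t)\subseteq K(G).$$
Here $H_t$ is the set of undeleted planes. The total time is $\tilde O(n)$.

(b) Let an initially empty set $B$ of planes undergo $m$ updates. We can maintain $O(\log^2m)$ static groups, and for each $h\in B$ a *home* group $G\ni h$, such that
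$$h\cap K(B)\subseteq K(G).$$
Groups may contain deleted planes. The total time, the total size of all groups created, and the number of home assignments are $\tilde O(m)$.

*Proof.* (a) Let $\ell=\lceil\log_2n\rceil$, $k_i=2^{\ell-i}$, $A_0=H$ and $\mathcal F_0=\{H\}$. For $i=1,\dots,\ell$, apply (F1) to $A_{i-1}$ with parameter $k_i$. The lists have total size at most $cn$ for a constant $c$. Obtain $A_i$ from $A_{i-1}$ by discarding the planes that lie in more than $2c\ell$ of these lists. Let $\mathcal F_i$ consist of the lists restricted to $A_i$.

Each step discards at most $n/(2\ell)$ planes, so the first group $G=A_\ell$ has at least $n/2$ planes. Form the remaining groups recursively from $H\setminus G$.

When at least $k_i/2$ members of a list in $\mathcal F_i$ have been deleted, mark all its $O(k_i)$ members. Over the whole recursion each plane lies in $O(\log^3n)$ lists. This bounds both the marks and the time.

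Suppose $g\in G$ and $x\in g\cap K(H_t)$, but $x\notin K(G)$. Let $d_i$ count the planes of $A_i$ strictly below $x$. All these planes have been deleted. Since $d_\ell\ge1>k_\ell/2$, there is a least $i$ with $d_i>k_i/2$. Either $i=0$ or $d_{i-1}\le k_i$. In both cases a list of $\mathcal F_i$ contains $g$ and these $d_i$ planes, so $g$ is marked. The same argument applies to later groups, because $K(H_t)\subseteq K(H_t\setminus G)$.

(b) Use the logarithmic method, with one structure from (a) per bucket. To *place* a plane, increment a binary counter and discard the buckets involved in the carry. Build one new bucket from this plane and the planes whose homes were in the discarded buckets. Their new groups become their homes.

An insertion is one placement. A deletion is performed in every bucket containing the plane. Each plane that thereby becomes marked in its home bucket is then placed again. Placing a plane does not count as a deletion anywhere, so it causes no marks.

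The undeleted planes of every bucket belong to $B$, so (a) gives the inclusion. The number $T$ of placements satisfies $T\le m+O(m\log^3m\log T)$, whence $T=\tilde O(m)$. The buckets have total size $O(T\log T)$. ∎

## 4. Plane sections of a convex surface

### 4.1 Setting

Fix a surface $S=\partial K(A)$, with $A$ already stored in (F2). Identify $S$ with the $xy$-plane by projection. *East* means increasing $x$ and *north* means increasing $y$. *Above* and *below* always refer to $z$. Clip everything to a strip $|x|\le M$, with $M$ symbolically large.

A *weighted segment* is a segment contained in an edge of $S$, carrying two vectors in $\mathbb R^{O(1)}$. When a plane $h$ crosses it, the crossing has the first vector as its weight if the eastern part is below $h$, and the second otherwise.

Let $E$ be a set of weighted segments with disjoint relative interiors. Let $Z\subset S$ be a finite set containing all their endpoints inside the strip. Put $N=|E|+|Z|$.

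We assume that each query plane has been lowered by its own infinitesimal amount. It therefore avoids $Z$ and the vertices of $S$, and the line common to two query planes meets $S$ at most twice. Also, no point of $Z$ has the same $x$-coordinate as such a meeting point or as a vertex of a section.

**Arcs.** The part of $S$ on or above a query plane $h$ projects to a convex region $D_h$. Inside the strip, its boundary consists of at most two $x$-monotone *arcs*. We also use auxiliary vertical planes, whose single arc is a straight line.

Two arcs meet at most twice. A segment crosses an arc at most once, since it crosses a plane at most once. Arcs are represented implicitly by their planes. By (F2), we can find their endpoints, evaluate them, and intersect two of them in $\tilde O(1)$ time.

**Words.** The *word* of a directed path lists the segments of $E$ that it crosses, in order. We write $s^+$ for a crossing from the south side of $s$ to the north side, and $s^-$ for the opposite crossing. Reversing the path inverts the word.

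Give $s^+$ the first weight of $s$, and $s^-$ the second. Suppose $\partial D_h$ is traversed with $D_h$ on the left. Then $s^+$ occurs exactly when $s$ leaves $D_h$ going east, that is, when its eastern part is below $h$. So letter weights equal crossing weights.

We store each word and its inverse in persistent balanced trees with subtree sizes and sums. Splitting, concatenation, access by position and range sums take $\tilde O(1)$ time. A persistent sweep over $E$, costing $\tilde O(N)$, provides the word of any north–south segment in $\tilde O(1)$ time. Given the word of an arc, binary search provides the word of any subarc.

**Lemma 3 (copying a word).** Let arcs $\gamma$ and $\sigma$ be defined and disjoint over an open $x$-interval $I$, with no point of $Z$ between them over $I$. Given the word of $\sigma$, we can compute the word of $\gamma$ over $I$ in $\tilde O(1)$ time.

*Proof.* Shrink $I$ infinitesimally at both ends. The region $R$ between the arcs is now a closed disk. It contains no segment endpoint, and no segment passes through its corners.

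A segment crosses each of the two arcs at most once, so it meets $R$ in at most one chord. These chords are disjoint. The regions into which they cut $R$ are therefore the nodes of a tree whose edges are the chords.

Each of the four sides of $R$ crosses a chord at most once, so its word describes a simple path in this tree. Hence the word of $\gamma$ is obtained by concatenating the three known words of the other sides and cancelling backtracks.

To reduce the concatenation $uv$ of two simple paths, we need the longest common prefix of $u^{-1}$ and $v$. Two simple paths from one node of a tree never share an edge after diverging. So this prefix is found by binary search, comparing one pair of letters per step. Two such reductions suffice. ∎

### 4.2 Online sections

**Lemma 4.** Let $m$ query planes arrive online. In total time $\tilde O(N+m^2)$ we can do both of the following.

(a) For each arriving plane $h$, produce the word of $\partial D_h$.

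(b) Let the points of $Z$ have weights, and allow planes to be removed after arriving. Answer $O(m)$ queries for the total weight of the points that lie below all planes currently present. Changing the weight of a point costs an additional $\tilde O(1)$.

*Proof.* We keep all arcs inserted so far, including those of removed planes. We also keep two sentinel arcs, far north and far south, with empty words. A *face* is a component of the strip minus the arcs. We maintain:

- the word of every arc;
- for each arc $\tau$, a balanced tree $\Lambda(\tau)$, sorted by $x$, of the points of $Z$ whose first arc to the north is $\tau$;
- a partition of $Z$ into *classes*, such that points in the same face are in the same class.

Each point knows its class, and each class has a dynamic 3D extreme-point structure (F2). Initially there is one class. Faces are not stored.

*Preparation.* Suppose the new plane $h$ has two arcs. Choose a generic interior point of the clipped region $D_h$. Draw the two lines joining it to the westernmost and easternmost points of that region, using the midpoint if an extreme is a side on the strip boundary.

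First insert the vertical planes through these two lines, by the procedure below. Afterwards every north–south segment joining the two arcs of $h$ crosses an old arc. At most $3m$ planes are inserted in all.

*Step 1: find neighboring arcs.* For each arc $\gamma$ of $h$, cut the old arcs at their intersections with $\gamma$. Apply (F3) to the parts north of $\gamma$ and to the parts south of it. This divides the $x$-range of $\gamma$ into $\tilde O(m)$ open intervals $I$. Over each, $\gamma$ meets no old arc and has a fixed northern neighbor $\tau$ and southern neighbor $\beta$.

Let $T$ be the open region between $\beta$ and $\tau$ over $I$. It lies in one old face, and $Z\cap T$ is the part of $\Lambda(\tau)$ with $x\in I$. By the preparation, the other arc of $h$ does not enter $T$. Thus the regions $T$ are pairwise disjoint, and $\gamma$ cuts $T$ into two parts lying on opposite sides of $h$.

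*Step 2: split classes.* Collect the classes that meet some $T$, by inspecting one point of each nonempty $Z\cap T$. Split each of them by $h$, as follows.

While the class has points on both sides of $h$, find and remove one point from each side, using extreme-point queries. When one side is exhausted, make its removed points a new class and put the other removed points back. Call the points of the new class *exposed*.

A split that exposes $j$ points costs $\tilde O(j+1)$. Whenever a point is exposed, the size of its class at least halves. So there are $O(N\log N)$ exposures in total. Points in one new face were in one old face and lie on the same side of $h$, so the class invariant is preserved.

For each $T$, one of its two parts, call it $T^*$, now contains only exposed points of $Z$. The other part contains no exposed point. We distribute the exposed points among the regions $T$ by binary search on $x$.

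*Step 3: compute the new word.* Cut each $I$ at the $x$-coordinates of the points in $T^*$. On each resulting open interval, apply Lemma 3 to $\gamma$ and the old arc bounding $T^*$. At each interval endpoint, use the sweep structure to test directly for a crossing. Concatenate the results.

This takes $\tilde O(m)$ time, plus $\tilde O(1)$ per exposed point. Joining the words of the arcs, and counting a crossing at a common endpoint once, gives the word required in (a).

*Step 4: update the point lists.* For each $T$, cut $Z\cap T$ out of $\Lambda(\tau)$. Move its exposed points, one at a time, into a second list. The two lists now hold the points of $T$ north and south of $\gamma$, in some order. Return the northern list to $\Lambda(\tau)$ and append the southern list to $\Lambda(\gamma)$. The cost is as in Step 3.

The total cost of all these steps is $\tilde O(N+m^2)$.

*Part (b).* Give each point a counter equal to the number of present, nonauxiliary planes below it. Every node of a tree $\Lambda(\tau)$ stores a lazy increment, the minimum counter in its subtree, and the total weight of the points attaining that minimum.

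Let $h$ be a plane whose arcs have been inserted. No arc separates a point of $\Lambda(\tau)$ from the location just south of $\tau$ with the same $x$-coordinate. The arcs of $h$ cut $\tau$ into $O(1)$ parts. Hence the points above $h$ form $O(1)$ intervals of $\Lambda(\tau)$, which we find in $\tilde O(1)$ time.

Adding or removing $h$ is therefore $O(m)$ range increments. A query adds up the weights at those of the $O(m)$ roots whose minimum is zero. ∎

### 4.3 Changing segments and changing planes

**Lemma 5.** Fix $S$. Consider an online sequence of $N$ insertions of weighted segments, which may overlap, $m$ updates to an initially empty set $B$ of query planes, and $O(m)$ queries. A query asks, for every facet of $K(B)$, for the total weight of the crossings on that facet. The sequence can be processed in $\tilde O(N+m^2)$ time.

*Proof.* Use the logarithmic method to keep the segments in $O(\log N)$ static *blocks*. All blocks ever created have total size $\tilde O(N)$. Within a block, cut overlapping segments at one another's endpoints and add their weights by prefix sums along each edge of $S$. This leaves linearly many interior-disjoint segments. Initialize Lemma 4(a) for each block.

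Maintain Lemma 2(b) on $B$, with line queries available for every group. For each block and each $h\in B$ with home $G$, we keep a list of crossings of the block with $h$. The list is in cyclic order around $D_h$, supports range sums, and contains *at least all crossings in $K(G)$*. Empty lists are not stored. Lists are made in two ways.

- **When $h$ receives a home,** obtain its full list from every current block by Lemma 4(a). Reuse the answer if that block has already been asked about $h$.
- **When a block is created,** intersect each of its segments with $\partial K(G)$ for every current group $G$. This gives at most two crossings per segment and group. Keep those whose plane has home $G$, and sort them into *partial* lists. The time is near-linear in the block size.

Suppose block $R$ receives $m_R$ section queries. There are $\tilde O(m)$ home assignments, so $\sum_Rm_R=\tilde O(m)$. The total cost is therefore
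$$\sum_R\tilde O(|R|+m_R^2)=\tilde O(N+m^2).$$

To answer a query, build $K(B)$. Consider a facet on $h$ with $d$ sides. Since $h\cap K(B)\subseteq K(G)$, the lists of $h$ contain every crossing on this facet.

The crossings in a list are vertices of the convex polygon $h\cap K(A)$. So each side of the facet selects a cyclic interval of the list, found by binary search. The intersection of these $d$ intervals consists of $O(d+1)$ intervals, whose weights we add. Over all facets and blocks, this takes $\tilde O(m)$ time. ∎

## 5. Proof of Theorem 1

By reflection it suffices to treat lower facets. Map $p=(a,b,c)$ to the plane $z=c-ax-by$, and let $H$ be the set of these planes. Lower facets correspond to vertices of $K(H)$. The *value* of a vertex is $F$ of its three points, ordered clockwise in the $xy$-projection. We must maintain the sum of these values.

Work in phases of $k=\lceil\sqrt n\rceil$ updates, rebuilding everything at the start of each phase. We show that a whole phase costs $\tilde O(n)$.

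**Candidates.** Apply Lemma 2(a) to the initial planes, and report to it every deletion of one of them. For each nonempty set $J$ of at most three groups, build $S_J=\partial K(\bigcup J)$.

Call a vertex or edge of $S_J$ a *candidate* if the set of groups of its defining planes is exactly $J$. There are $\tilde O(1)$ surfaces and $N=\tilde O(n)$ candidates. Each pair or triple of planes defines at most one candidate.

**The partition.** Apply Lemma 1 with the candidates as objects and $\theta=k$. The routine $\operatorname{wit}(c,L)$ is a line query to an (F2) structure on $L$. In addition, move every plane marked by Lemma 2(a) to $B$. During the phase there are $\tilde O(n)$ witness computations, and $B$ undergoes $m=\tilde O(\sqrt n)$ updates.

When a plane enters $B$, lower it by a fresh infinitesimal, much smaller than the input perturbation. This supplies the genericity assumed in Section 4. It can only shrink $K(H)$, and it does not change its combinatorial structure.

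Call a candidate *active* if all its defining planes are in $L$. A candidate becomes inactive at most once. Planes of $L$ are unmarked, so Lemma 2(a) gives:

> (1) Every point of $K(H)$ on two planes of $L$ lies on their active candidate edge. Every vertex of $K(H)$ on three planes of $L$ is an active candidate vertex.

Let $s(c)=c\cap K(W(c))$, with the witnesses in their original positions. Witnesses are undeleted, so $c\cap K(H)\subseteq s(c)$. Also $s(c)=c\cap K(L')\subseteq K(L)$, where $L'\supseteq L$ is as in Lemma 1. Since $K(H)=K(L)\cap K(B)$, we obtain
$$s(c)\cap K(B)=c\cap K(H).\tag{2}$$

We now sum the values of the vertices of $K(H)$ according to how many of their three planes are in $B$.

**No plane in $B$.** By (1) and (2), these are exactly the active candidate vertices $v$ with $s(v)\ne\emptyset$ and $v\in K(B)$. Use Lemma 4(b) on each $S_J$, with $Z$ its candidate vertices. The weight of $v$ is its value if $v$ is active and $s(v)\neq\emptyset$, and zero otherwise. There are $\tilde O(n)$ weight changes, so the cost is $\tilde O(n+m^2)$.

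**One plane in $B$.** By (1) and (2), these are exactly the crossings of facets of $K(B)$ with the segments $s(e)$ of active candidate edges $e$.

Let $e$ be defined by the points $p_1,p_2$, and let the crossing plane $h$ correspond to $p=(a,b,c)$. The projected eastward direction $d$ of $e$ is perpendicular to $(a_2-a_1,b_2-b_1)$. Along $d$, the height of $h$ above $e$ changes at rate $-(a-a_1,b-b_1)\cdot d$. Thus knowing which end of $e$ is below $h$ determines the orientation of the projected triple $p_1,p_2,p$.

We can therefore take the two weights of $s(e)$ to be the coefficient vectors of the polynomials $F(p_1,p_2,\cdot)$ and $F(p_2,p_1,\cdot)$, in the appropriate order. The total weight on a facet of $K(B)$ is then a polynomial. Evaluated at that facet's point $p$, it gives the sum of the values of the crossings on the facet.

Use Lemma 5 on each $S_J$. When $s(e)$ changes or $e$ becomes inactive, cancel the old segment by inserting a copy with negated weights. Then insert the new segment, if there is one. There are $\tilde O(n)$ insertions, so the cost is $\tilde O(n+m^2)$.

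**Two or three planes in $B$.** After each update, build $K(B)$ and intersect each of its edges with $K(L)$ by a line query. The finite endpoints of the resulting edges are exactly the remaining vertices. Remove duplicates and add their values. This costs $\tilde O(km)$ per phase.

A phase thus takes $\tilde O(n+m^2+km)=\tilde O(n)$ time, which also bounds the space. Charge the first phase to preprocessing and every later phase to the preceding phase's updates. The amortized update time is $\tilde O(\sqrt n)$. ∎

## 6. Proof of Theorem 2

### 6.1 Counting maximal points

A point $p$ dominates $q$ if $p\ne q$ and $p\ge q$ coordinatewise. No perturbation is needed here.

Use phases of $k=\theta=\lceil\sqrt n\rceil$ updates. Apply Lemma 1 with the initial points as objects. The routine returns one point of $L$ dominating $q$, if there is one, using a dynamic range tree. A point $q\in L$ is then maximal exactly when $W(q)=\emptyset$ and no point of $B$ dominates it.

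Keep $U=\{q\in L:W(q)=\emptyset\}$ in a dynamic orthogonal range counting structure. It undergoes $O(n)$ changes per phase, and $|B|=O(\sqrt n)$.

After each update, partition the union of the orthants dominated by $B$ into $O(|B|)$ boxes. To do so, sweep downward in $z$ while maintaining the planar staircase. A point that removes $j$ steps newly covers at most $j+1$ rectangles, which we extend downward.

Count the points of $U$ in these boxes and subtract from $|U|$. Test each point of $B$ for maximality directly. A phase costs $\tilde O(n)$, giving $\tilde O(\sqrt n)$ per update. ∎

### 6.2 Hausdorff distance and discrete 1-center

We maintain $\max_{q\in Q}\operatorname{dist}(q,P)$, where $n=|P|+|Q|$. Lift a site $p=(a,b)$ to the plane $h_p:z=a^2+b^2-2ax-2by$, so that lower envelopes project to Voronoi diagrams.

Use phases of $k=\lceil n^{1/3}\rceil$ updates. Points added to $Q$ during a phase are handled by direct nearest-neighbor queries after each update.

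Apply Lemma 1 to $P$, with the initial points of $Q$ as objects, $\theta=k^2$, and the nearest site of $L$ as witness. Let $r_q$ be the distance from $q$ to its witness, or $\infty$ if there is none. Then
$$\operatorname{dist}(q,P)=\min\{r_q,\operatorname{dist}(q,B)\}.$$
The values $r_q$ never decrease and change $O(n)$ times in total. The set $B$ undergoes $O(k)$ updates, and we maintain Lemma 2(b) on it. If $B$ is empty, a heap of the values $r_q$ gives the answer.

**Trapezoids.** Divide the plane into $k$ north–south slabs, each with $O(k^2)$ points of $Q$. After each update, build the Voronoi diagram of $B$. Cut each cell along the slab boundaries and along north–south lines through its own vertices. This gives $O(k^2)$ trapezoids. For a trapezoid $\Delta$ in the cell of $p$, put
$$\operatorname{val}(\Delta)=\max_{q\in Q\cap\Delta}\min\{r_q,\|q-p\|\}.$$
The answer is the largest of these values.

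One value can be computed in $O(k^{1+\varepsilon})$ time. A partition tree for the slab [M92b] expresses $Q\cap\Delta$ as $O(k^{1+\varepsilon})$ canonical subsets, and each point belongs to $O(\log n)$ subsets. Store each subset in a weight-balanced tree by decreasing $r_q$, with dynamic farthest-neighbor structures at the nodes. If its points in this order are $q_1,q_2,\dots$, its contribution is
$$\max_j\min\{r_{q_j},\ \max_{i\le j}\|q_i-p\|\}.$$
The first term is nonincreasing in $j$ and the second is nondecreasing, so binary search applies. Updates take $\tilde O(1)$ amortized time.

We will cache these values, so we need to count distinct trapezoids.

**Types.** A trapezoid has an owner $p$, and sites $u$ and $d$ across its northern and southern edges. Either of these two may be absent. Each of its other two sides is either on a slab boundary (possibly at infinity) or passes through an endpoint of the northern or southern Voronoi edge. Such an endpoint has a third site.

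The *type* of the trapezoid records which of these cases occur, together with the home groups of these at most five sites. Write $G_p$ for the recorded group of $p$, and similarly for the others. Only $\tilde O(1)$ types are possible at any time.

*Claim A. Among all trapezoids of one type that ever occur, at most one contains a given $q\in Q$. Its description can be computed in $\tilde O(1)$ time.*

By Lemma 2(b), $p$ is the site of $G_p$ nearest to $q$. Consider the line $h_p\cap\{x=x(q)\}$. Its point over the northern edge lay in $h_u\cap K(B)\subseteq K(G_u)$ when the trapezoid occurred, and $h_u$ cuts off everything north of that point. So this point is the northern end of the line's intersection with $K(G_u)$, which identifies $u$.

The site $d$ is identified in the same way. So are the third sites, using the lines $h_p\cap h_u$ and $h_p\cap h_d$. This proves the claim.

*Claim B. Only $\tilde O(k^2)$ distinct pairs (type, trapezoid) occur in a phase.*

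All groups of a type existed when its youngest group was created. Each group is therefore the youngest in $\tilde O(1)$ types. The groups have total size $\tilde O(k)$. So it suffices to show that a type with youngest group $G$ has $O(k|G|)$ trapezoids.

First suppose the type has a side not on a slab boundary. As in Claim A, the triple $(p,u,d)$ determines that side, hence the slab and the trapezoid. The edge $pu$ lies on the northern boundary of the cell of $p$ in the Voronoi diagram of $G_p\cup G_u$. The edge $pd$ lies on the southern boundary of its cell in the diagram of $G_p\cup G_d$. Their $x$-ranges overlap. Merging these two monotone chains for every $p$ shows that there are $O(k)$ such triples.

Otherwise the trapezoid spans its slab, and the type specifies one of $p,u,d$ as a member of $G$. That site and the slab determine the trapezoid. Indeed, fix a generic $x_0$ in the slab. Given $u$, the southern end of $h_u\cap\{x=x_0\}\cap K(G_p)$ identifies $p$, and the case of $d$ is symmetric. Given $p$, both $u$ and $d$ are identified as in Claim A. So there are at most $k|G|$ such trapezoids. This proves the claim.

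**Caching.** Compute $\operatorname{val}(\Delta)$ when a pair (type, $\Delta$) first occurs, and keep it as long as all groups of the type exist. By Claim A, a point $q$ lies in $\tilde O(1)$ cached trapezoids, which can be found in $\tilde O(1)$ time. When $r_q$ increases, update each of their values by taking a maximum. When $q$ is deleted, recompute their values.

By Claim B, a phase costs
$$\tilde O(n)+k\cdot\tilde O(k^2)+\tilde O(k^2)\cdot O(k^{1+\varepsilon})=O(n^{1+\varepsilon}).$$
This is $O(n^{2/3+\varepsilon})$ per update.

For the discrete 1-center, let $Q$ be a separately perturbed copy of $P$. Negate the planes, and exchange minimum with maximum and nearest with farthest throughout. ∎

### 6.3 Largest empty circle

As in [C20], the center must lie in a given triangle. Let $\Pi$ be the vertical prism over it, and lift the sites as in Section 6.2. The squared radius is the maximum of the convex function $f=x^2+y^2+z$ over $K(H)\cap\Pi$. It is attained at a vertex.

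Run the algorithm of Section 5 with the candidates clipped to $\Pi$. Points where candidate edges meet $\partial\Pi$ become additional candidate vertices. Lemma 4(b) works with maxima in place of sums and handles all candidate vertices. Vertices on at most one plane of $L$ lie on edges of $K(B)\cap\Pi$ and are found by line queries.

It remains to maximize $f$ over the crossings of the segments $s(e)$ with facets of $K(B)$. No cancellation is needed. Every segment ever inserted stays inside $K(L)\cap\Pi$, so each of its points in $K(B)$ is feasible. It therefore suffices to support range maxima of $f$ on the lists of Lemma 5. For partial lists, we evaluate every crossing when the list is built.

For full lists, let $\psi_s(p)$ be the value of $f$ where $h_p$ meets the line of $s$. This is a bivariate rational function of constant degree. The upper envelope of $g$ such functions, with $O(\log g)$-time point location, can be built deterministically in $O(g^{2+\varepsilon})$ time [ASS96]. As usual, this assumes constant-time operations on polynomials of constant degree.

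Build this envelope at every word-tree node that has at most $g$ letters. A phase creates $\tilde O(n)$ nodes in all.

A full list has logarithmic depth, so only $\tilde O(n/g)$ of its nodes have more than $g$ letters. When the list is produced for a plane $h_p$, compute the maxima at these nodes bottom-up, using the envelopes of the smaller nodes, and store them in a private copy. Range maxima then take $\tilde O(1)$ time.

There are $\tilde O(\sqrt n)$ full lists per phase, so a phase costs $\tilde O(ng^{2+\varepsilon}+n^{3/2}/g)$. With $g=\lceil n^{1/6}\rceil$, this is $O(n^{5/6+\varepsilon})$ per update. ∎
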